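\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\title[Positively curved shrinking solitons in dimension four]
{A short proof of the rigidity of positively curved shrinking Ricci solitons in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Catino's theorem that a complete four-dimensional gradient
shrinking Ricci soliton with $Sec\geq\frac1{24}R$ is Einstein, and hence is flat or
homothetic to $\mathbb S^4$, $\mathbb{RP}^4$ or $\mathbb{CP}^2$. The proof combines one
integration by parts with one quadratic inequality for the curvature tensor, and it treats
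the strict and the borderline cases together.
\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53C24, 53C25}

\section{Introduction}

This note concerns shrinking Ricci solitons whose sectional curvature $Sec$ is bounded
below by a multiple of the scalar curvature $R$. A connected Riemannian manifold $(M^n,g)$
is a \emph{gradient shrinking Ricci soliton} if
\begin{equation}\label{sol}
Ric+\nabla^2f=\lambda g
\end{equation}
for a smooth function $f$ and a constant $\lambda>0$. When $f$ is constant, the metric is
Einstein.

For Einstein four-manifolds, rigidity under $Sec\geq\frac1{24}R>0$ goes back to M.~Berger
\cite{berger}. The constant was lowered by D.~Yang \cite{yang} and later by others, and a
proof assuming only $Sec>0$ has recently been announced \cite{openai}.

For solitons, O.~Munteanu and J.~Wang \cite{munwang} showed that completeness and $Sec>0$
force compactness, and X.~Li, L.~Ni and K.~Wang \cite{lnw} classified the four-dimensional
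shrinkers with non-negative isotropic curvature. The following theorem is due to G.~Catino
\cite{catino}.

\begin{teo}\label{t-main}
A complete four-dimensional gradient shrinking Ricci soliton with $Sec\geq\frac1{24}R$ is
Einstein. Up to scaling, it is isometric to $\mathbb R^4$ (or a quotient), $\mathbb S^4$,
$\mathbb{RP}^4$ or $\mathbb{CP}^2$ with the standard metric.
\end{teo}

The proof in \cite{catino} starts from \cite{munwang} and combines three integral
identities, two cubic curvature estimates and a choice of six parameters. It then needs a
second computation at the borderline constant (see Remark \ref{r-border}). X.~Cao and
J.-Y.~Wu \cite{caowu} recently extended that method to the second Ricci curvature, for
constants strictly above $\frac1{24}$. The theorem can also be deduced from the
classification in \cite{lnw}, because its hypothesis implies non-negative isotropic
curvature (see \cite{cosrib}).

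The proof given here uses none of these results. Write $E=Ric-\frac14Rg$, and let
$\iota_XRm$ be the contraction of the curvature tensor with a vector $X$. The pinching
condition gives the pointwise inequality
\[
3|\iota_XRm|^2-4|Ric(X)|^2\leq-|E(X)|^2 .
\]
For $X=\nabla f$, one integration by parts shows that the left-hand side has non-negative
integral against $e^{-f}dV$. Hence $E(\nabla f)=0$, and it follows quickly that $f$ is
constant. Cubic curvature terms never have to be estimated in this argument.

The new ingredients are the pointwise inequality (Proposition \ref{p-est}) and its use along
$\nabla f$. The idea of testing with the trace-free symmetrization $F$ of $\nabla Ric$ comes
from \cite{catino}, as does that of subtracting the lower bound from the sectional
curvatures. Identity \eqref{parts} is a form of a formula of X.~Cao \cite{xcao} (see also
\cite{munses}), and Lemma \ref{l-scal} is due to L.~Ni \cite{ni}. We prove both below. The
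only fact about solitons that we quote is the properness of $f$ \cite{caozhou}.

\section{An estimate on four-manifolds with pinched sectional curvature}

We work in orthonormal frames and sum over repeated indices, except in $R_{abab}$, which
denotes the sectional curvature of the plane spanned by $e_a,e_b$. Thus $R_{ik}=R_{ijkj}$,
and the Ricci identity for a one-form reads
$\nabla_i\nabla_j\omega_k-\nabla_j\nabla_i\omega_k=R_{ijkl}\omega_l$. The squared norm of
a tensor is the sum of the squares of all its components, and
$(\iota_XRm)_{ijk}=R_{ijkl}X_l$.

\begin{prop}\label{p-est}
If $(M^4,g)$ satisfies $Sec\geq\frac1{24}R$, then every tangent vector $X$ satisfies
\[
3|\iota_XRm|^2\leq4|Ric(X)|^2-|E(X)|^2 .
\]
\end{prop}

\begin{proof}
We may assume that $X=e_0$ is a unit vector. Orient $X^\perp$ and let $e_1,e_2,e_3$ be an
oriented orthonormal basis of it. Put $\kappa=R/24$ and
$\sigma_{ab}=R_{abab}-\kappa\geq0$ for $a\neq b$. The sums
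\[
p=\sigma_{01}+\sigma_{02}+\sigma_{03}=R_{00}-3\kappa,\qquad
q=\sigma_{12}+\sigma_{13}+\sigma_{23}=6\kappa-p
\]
do not depend on this basis. Define bilinear forms $A$ and $B$ on $X^\perp$ by
\[
A(u,v)=Rm(X,u,X,v),\qquad B(u,v\times w)=Rm(X,u,v,w).
\]
Then $|\iota_XRm|^2=2|A|^2+2|B|^2$. The form $A-\kappa g$ is non-negative and has trace
$p$, so its norm is at most $p$. Therefore
\begin{equation}\label{A}
|A|^2\leq p^2+2\kappa p+3\kappa^2 .
\end{equation}

The form $B$ is trace-free by the first Bianchi identity. We have $B_{12}=R_{0131}$ and
$B_{21}=-R_{0232}$, so $B_{12}-B_{21}=R_{03}$, and likewise for cyclic permutations of
$1,2,3$. If $S$ is the symmetric part of $B$ and $\rho^2=R_{01}^2+R_{02}^2+R_{03}^2$, this
gives
\[
|B|^2=|S|^2+\tfrac12\rho^2 .
\]
The form $Rm(\cdot,e_1,\cdot,e_1)-\kappa g$ is non-negative on $e_1^\perp$, whence
$B_{12}^2\leq\sigma_{01}\sigma_{13}$. In the same way $B_{21}^2\leq\sigma_{02}\sigma_{23}$.
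By the Cauchy--Schwarz inequality,
\[
2|S_{12}|\leq\sqrt{\sigma_{01}\sigma_{13}}+\sqrt{\sigma_{02}\sigma_{23}}\leq\sqrt{pq}.
\]
Let $s_1\leq s_2\leq s_3$ be the eigenvalues of $S$, with orthonormal eigenvectors
$u_1,u_2,u_3$. Choosing $e_1=(u_3+u_1)/\sqrt2$ and $e_2=(u_3-u_1)/\sqrt2$ makes
$2S_{12}=s_3-s_1$. Since $S$ is trace-free,
\begin{equation}\label{S}
3|S|^2=\sum_{i<j}(s_j-s_i)^2\leq2(s_3-s_1)^2\leq2pq=2p(6\kappa-p).
\end{equation}

Combining \eqref{A} and \eqref{S}, we find
\begin{align*}
3|\iota_XRm|^2=6|A|^2+6|S|^2+3\rho^2
&\leq2p^2+36\kappa p+18\kappa^2+3\rho^2\\
&=4\big[(p+3\kappa)^2+\rho^2\big]-\big[2(p-3\kappa)^2+\rho^2\big].
\end{align*}
As $p+3\kappa=R_{00}$ and $p-3\kappa=E_{00}$, the first bracket equals $|Ric(X)|^2$ and the
second is at least $|E(X)|^2$.
\end{proof}

\begin{rem}
On $\mathbb{CP}^2$ equality holds for every $X$. Indeed, with $R=24$ the eigenvalues of $A$
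are $4,1,1$ and those of $B$ are $\pm(2,-1,-1)$, so both sides equal $144|X|^2$.
\end{rem}

\section{Some identities on Ricci solitons}

Let $(M^n,g)$ satisfy \eqref{sol}. We write $f_i$, $f_{ij}$ for the covariant derivatives
of $f$ and set $D_i=\nabla_i-f_i$, so that $\int D_iY_i\,e^{-f}dV=0$ for every vector field
$Y$ when $M$ is compact. We begin with the standard first-order formulas.

\begin{lemma}\label{l-form}
After adding a constant to $f$, one has
\begin{gather}
C_{ijk}:=\nabla_iR_{jk}-\nabla_jR_{ik}=-R_{ijkl}f_l,\label{C}\\
\nabla R=2Ric(\nabla f),\qquad R+|\nabla f|^2=2\lambda f,\label{R}\\
D_iR_{ik}=0,\qquad D_iR_{ijkl}=0.\label{D}
\end{gather}
\end{lemma}

\begin{proof}
Formula \eqref{C} is the Ricci identity for $df$. Its trace, together with
$\nabla_iR_{ik}=\frac12\nabla_kR$, gives $\nabla R=2Ric(\nabla f)$ and $D_iR_{ik}=0$. By
\eqref{sol}, the function $R+|\nabla f|^2-2\lambda f$ then has zero gradient. Finally, the
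second Bianchi identity gives $\nabla_lR_{ijkl}=-C_{ijk}=R_{ijkl}f_l$.
\end{proof}

The next lemma will reduce the theorem to the compact case.

\begin{lemma}\label{l-scal}
On a complete gradient shrinking Ricci soliton with $Ric\geq0$, either $R\equiv0$ or
$\inf R>0$.
\end{lemma}

\begin{proof}
By \eqref{R} we have $|\nabla R|\leq2R|\nabla f|$. Gronwall's inequality along paths shows
that $R$ vanishes everywhere or nowhere. Suppose $R>0$, so that $f>0$ by \eqref{R}. On any
complete gradient shrinking Ricci soliton, $f$ is proper and bounded below
\cite[Theorem 1.1]{caozhou}. Hence $m=\min f$ is positive, and for each $\delta>0$ the
function $R+\delta f$ attains its minimum. At a minimum point $(2Ric+\delta g)(\nabla f)=0$,
so there $\nabla f=0$ and $R=2\lambda f\geq2\lambda m$. Thus $R+\delta f\geq2\lambda m$ on
$M$, and we let $\delta\to0$.
\end{proof}

In dimension four, define
\[
F_{ijk}=\nabla_iR_{jk}+\nabla_jR_{ki}+\nabla_kR_{ij}
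-\tfrac13\big(\nabla_iR\,g_{jk}+\nabla_jR\,g_{ki}+\nabla_kR\,g_{ij}\big).
\]

\begin{lemma}\label{l-id}
On a compact four-dimensional gradient shrinking Ricci soliton,
\[
\int|F|^2e^{-f}dV=2\int\Big(3|\iota_{\nabla f}Rm|^2-4|Ric(\nabla f)|^2\Big)e^{-f}dV .
\]
\end{lemma}

\begin{proof}
Using \eqref{C}, \eqref{D}, the Ricci identity and \eqref{sol}, we compute
\begin{align*}
D_iC_{ijk}&=-R_{ijkl}f_{il}=\lambda R_{jk}+R_{ijkl}R_{il},\\
D_i\nabla_jR_{ik}&=\nabla_j(D_iR_{ik})+f_{ij}R_{ik}+R_{jl}R_{lk}+R_{ijkl}R_{il}
=\lambda R_{jk}+R_{ijkl}R_{il}.
\end{align*}
Subtracting, $D_i(\nabla_iR_{jk}-2\nabla_jR_{ik})=0$. Put $a=|\nabla Ric|^2$ and
$b=\nabla_iR_{jk}\nabla_jR_{ik}$. We multiply by $R_{jk}e^{-f}$ and integrate by parts to get
\begin{equation}\label{parts}
\int(a-2b)\,e^{-f}dV=0 .
\end{equation}
The cyclic sum of $\nabla_iR_{jk}$ has squared norm $3a+6b$ and trace $2\nabla R$. The
cyclic sum of $\nabla_iR\,g_{jk}$ has squared norm $18|\nabla R|^2$, and the inner product
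of the two sums is $6|\nabla R|^2$. Since also $|C|^2=2a-2b$, we obtain
\[
|F|^2=3a+6b-2|\nabla R|^2=6|C|^2-2|\nabla R|^2-9(a-2b).
\]
The lemma follows from \eqref{parts}, \eqref{C} and \eqref{R}.
\end{proof}

\section{Proof of Theorem \ref{t-main}}

The average of the sectional curvatures at a point is $R/12$, so the hypothesis gives
$R\geq0$, $Sec\geq0$ and $Ric\geq\frac18Rg$. If $R\equiv0$, then $g$ is flat and $M$ is a
quotient of $\mathbb R^4$. Otherwise $\inf R>0$ by Lemma \ref{l-scal}, and $M$ is compact
by Myers' theorem.

Set $X=\nabla f$. Lemma \ref{l-id} and Proposition \ref{p-est} yield
\[
\int\Big(|F|^2+2|E(X)|^2\Big)e^{-f}dV\leq0,
\]
so $F\equiv0$ and $E(X)\equiv0$. The second equation gives
\[
(\nabla_XE)(X,X)=X\big(E(X,X)\big)-2E(X,\nabla_XX)=0,\qquad
X(R)=2Ric(X,X)=\tfrac12R|X|^2 .
\]
Therefore
\[
0=F(X,X,X)=3(\nabla_XE)(X,X)-\tfrac14X(R)|X|^2=-\tfrac18R|X|^4 .
\]
Since $R>0$, the function $f$ is constant and $g$ is Einstein.

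\medskip

The list of manifolds now follows from Berger's theorem \cite{berger}, exactly as in
\cite{catino}. For completeness we recall the standard argument, working on the universal
cover, which is compact and orientable. View the half Weyl tensors $W^\pm$ as trace-free
endomorphisms of $\Lambda^\pm$, with eigenvalues $w_1^\pm\leq w_2^\pm\leq w_3^\pm$. For an
Einstein metric the least sectional curvature at a point is
$\frac R{12}+\frac12(w_1^++w_1^-)$. As $w_1^\pm\leq0$, the hypothesis gives
$w_1^\pm\geq-\frac R{12}$, and so $0\leq w_3^\pm\leq\frac R6$. Moreover
$|W^\pm|^2=\sum_i(w_i^\pm)^2\geq6w_1^\pm w_2^\pm$, so $36\det W^\pm\leq R|W^\pm|^2$. Every
oriented Einstein four-manifold satisfies Derdzi\'nski's formula \cite[16.73]{besse}
\[
\Delta|W^\pm|^2=2|\nabla W^\pm|^2+R|W^\pm|^2-36\det W^\pm ,
\]
and integrating it gives $\nabla W^\pm=0$. The universal cover is thus a symmetric space of
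positive sectional curvature, that is, $\mathbb S^4$ or $\mathbb{CP}^2$. By Synge's theorem
$\pi_1(M)$ has order at most two. Since $\chi(\mathbb{CP}^2)=3$ is odd, the only
non-trivial quotient is $\mathbb{RP}^4$. \qed

\begin{rem}\label{r-border}
The borderline case deserves a comment. In the July 2018 arXiv version of \cite{catino}, it
is treated by taking the divergence of $F\equiv0$ and pairing with $E$. The commutation of
derivatives in that computation omits the term $2R_{ij}E_{ik}E_{jk}$, which there equals
$\frac12R|E|^2$. With this term restored, the resulting identity is
$\int|\nabla R|^2dV=2\int R|E|^2dV$, which holds on every compact four-dimensional gradient
soliton and so does not give $E\equiv0$. The proof above is not affected, because
Proposition \ref{p-est} retains the term $|E(X)|^2$ at the constant $\frac1{24}$.
\end{rem}

\end{document}
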